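# Skeletally Dugundji spaces: arbitrary embeddings and the absolute retract problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the Kucharski–Plewik–Valov characterization of skeletally Dugundji spaces and address both of their questions. A Tychonoff space is skeletally Dugundji if and only if all its embeddings are strongly π-regular. Under $V=L$, for spaces of π-weight below $\aleph_\omega$, this is also equivalent to the absolute of $\beta X$ being an absolute retract for extremally disconnected spaces. That equivalence is not provable in ZFC, or even in ZFC+GCH. We construct a compactum of weight $\aleph_2$ which is not skeletally Dugundji, and whose absolute is such a retract exactly when $\mathfrak b(\omega_1)>\aleph_2$. We also show that it is independent of ZFC whether every absolute retract of $\beta\mathbb N$ is the absolute of a dyadic compactum.

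## 1. Introduction

All spaces are non-empty and Tychonoff, and $p(X)$ is the absolute of $X$. An embedding $X\subseteq Z$ is *strongly π-regular* if there is a map $\mathrm e$ from the open sets of $X$ to those of $Z$ such that

- $\mathrm e(\varnothing)=\varnothing$, and $\mathrm e(U)\cap X$ is a dense subset of $U$;
- $\mathrm e(U\cap U')=\mathrm e(U)\cap \mathrm e(U')$.

### Previous results

Kucharski, Plewik and Valov [KPV, Theorem 3.3] proved that each of the following is equivalent to $X$ being skeletally Dugundji:

- some (equivalently, every) compactification of $X$ is co-absolute with a Dugundji space;
- every $C^*$-embedding of $p(X)$ is strongly π-regular;
- $X$ has a multiplicative lattice of skeletal maps.

Later internal characterizations use additive clubs [KPV2] and, for Boolean algebras, coherent finite-separation maps [KKT].

The paper [KPV] asks whether two further conditions can be added. Question 1.1 asks whether every embedding of a skeletally Dugundji compactum itself in a Tychonoff cube is strongly π-regular. Valov [V, Theorem 3.1] proved this for superextensions. The zero-dimensional case can be deduced from the existence of dense projective subalgebras [HS, Theorem 5.3.1].

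Question 1.2 concerns the following condition.

> **(R)** $p(\beta X)$ is a retract of every extremally disconnected space containing it.

Skeletally Dugundji spaces satisfy (R) [KPV, Corollary 3.6], and the question is whether the converse holds for compacta. Its Boolean form is the open problem following Observation 5.3.10 of Heindorf and Shapiro [HS].

Shapiro [S1] and Simon [Si] showed that closed separable subspaces of $\beta\mathbb N$ need not be retracts. The best positive result I know is that of Bella, Błaszczyk and Szymański [BBS], which gives the converse for π-weight at most $\aleph_1$. The related problem of describing the absolute retracts of $\beta\mathbb N$ is discussed in [D] and listed in [HvM].

### New results

**Theorem A.** *For every space $X$ the following are equivalent.*

1. *$X$ is skeletally Dugundji.*
2. *Every embedding of $X$ in any space is strongly π-regular.*
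3. *Some embedding of $X$ in a Tychonoff cube is strongly π-regular.*

This answers Question 1.1 positively. It removes both the passage to the absolute and the $C^*$-embedding hypothesis from the theorem of [KPV].

The main work concerns (R). Let $\Gamma=(V,E)$ be a simple graph with $V$ infinite. Call $\Gamma$ *countably orientable* if its edges can be directed so that all out-degrees are countable. Call $\Gamma$ *dominated* if for every regular uncountable $\mu$ and every $c:E\to\mu$ there is $r:V\to\mu$ with
$$c(uv)\le\max\{r(u),r(v)\}\qquad(uv\in E).$$
Let $\mathfrak b(\omega_1)$ be the least size of a family in $\omega_1^{\omega_1}$ that is unbounded modulo countable sets. The inequality $\mathfrak b(\omega_1)>\aleph_2$ is consistent [CS].

**Theorem B.** *For each such $\Gamma$ there is a zero-dimensional compactum $X_\Gamma$ of weight $|V|$ such that*

1. *$X_\Gamma$ is skeletally Dugundji if and only if $\Gamma$ is countably orientable;*
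2. *$X_\Gamma$ satisfies (R) if and only if $\Gamma$ is dominated.*

*For the complete bipartite graph $\Gamma=K_{\omega_1,\omega_2}$, the space $X_\Gamma$ is not skeletally Dugundji, and it satisfies (R) if and only if $\mathfrak b(\omega_1)>\aleph_2$.*

Thus Question 1.2 consistently has a negative answer, at the first cardinal not covered by [BBS]. The next theorem shows that an additional hypothesis is unavoidable there.

**Theorem C.** *Let $n<\omega$. Assume $\diamondsuit(T)$ for every stationary $T\subseteq\omega_m$, for $2\le m\le n$. Then for spaces of π-weight at most $\aleph_n$, condition (R) is equivalent to the conditions of Theorem A.*

For $n=1$ the assumption is empty, and we recover the result of [BBS].

**Corollary D.** *Assume that ZFC is consistent.*

1. *The statement "every compactum of π-weight $<\aleph_\omega$ satisfying (R) is skeletally Dugundji" is independent of ZFC+GCH. So is its restriction to zero-dimensional compacta of weight $\aleph_2$.*
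2. *The statement "every absolute retract of $\beta\mathbb N$ is the absolute of a dyadic compactum" is independent of ZFC. It fails in a model of $\mathrm{MA}+\mathfrak c=\aleph_2$.*

I do not decide whether ZFC alone yields a counterexample to Question 1.2 of π-weight at least $\aleph_\omega$.

## 2. Preliminaries

Two elements of a Boolean algebra *meet* if their infimum is non-zero. A set $Y\subseteq A$ is *predense* in $A$ if every non-zero element of $A$ meets a member of $Y$.

Let $A$ be a subalgebra of $B$. A *reduction* of $b\in B$ to $A$ is a non-zero $a\in A$ such that every non-zero $a'\le a$ in $A$ meets $b$. If $b\le a_0\in A$, then every reduction of $b$ to $A$ lies below $a_0$. The subalgebra $A$ is *regular* if every non-zero $b\in B$ has a reduction to $A$. Equivalently, every predense subset of $A$ is predense in $B$; it suffices to check maximal antichains.

We often use Sikorski's theorem: a homomorphism from a subalgebra into a complete algebra extends to the whole algebra. Homomorphisms are not required to preserve infinite joins.

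Let $\mathbb C_I$ be the completion of the free algebra on generators $x_t$, $t\in I$. It is ccc. For $J\subseteq I$, the algebra $\mathbb C_J$ is a complete subalgebra of $\mathbb C_I$, and the $x_t$ with $t\notin J$ are independent over it. Every element of $\mathbb C_I$ lies in some $\mathbb C_J$ with $J$ countable.

Following [KS], call an algebra *Cohen* if its completion is a product of countably many algebras $\mathbb C_I$, where $I=\varnothing$ is allowed. We use three known facts.

**(F1)** $X$ is skeletally Dugundji if and only if its regular open algebra $\mathrm{RO}(X)$ is Cohen, if and only if $p(\beta X)$ is the absolute of a dyadic compactum. This is [KPV, Theorem 3.3 and Corollary 3.5] combined with Shapiro's description of the absolutes of dyadic compacta [S2]; see also [HS, Chapter 5].

**(F2)** (Koppelberg; see the introduction of [KS].) Let $(A_\alpha)$ be a continuous chain with $A_0=\{0,1\}$. If each $A_\alpha$ is regular in $A_{\alpha+1}$, and $A_{\alpha+1}$ is countably generated over $A_\alpha$, then the union is Cohen.

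**(F3)** (Bandlow; see the introduction of [KS].) An infinite Cohen algebra has a club of countable subalgebras such that the union of any subfamily generates a regular subalgebra.

Say that a complete algebra $B$ *splits* if every surjective homomorphism $h:C\to B$ with $C$ complete has a *section*, that is, a homomorphism $\sigma:B\to C$ with $h\sigma=\mathrm{id}$. By Stone duality, $X$ satisfies (R) if and only if $\mathrm{RO}(X)$ splits. For a non-compact ambient space $Z$, one passes to $\beta Z$.

**Lemma 2.1.** *Suppose $B$ splits. Then $B$ is ccc, and every homomorphism $h:C\to B$ with $C$ complete and with dense range is surjective.*

*Proof.* By Sikorski's theorem some $\mathbb C_I$ maps onto $B$. A section embeds $B$ in $\mathbb C_I$, so $B$ is ccc.

Given $b\in B$, take a maximal antichain $(a_k)$ in the range of $h$ with each $a_k$ below $b$ or below $-b$. It is countable, so it lifts to a disjoint sequence $(c_k)$ in $C$. Put $c=\bigvee\{c_k:a_k\le b\}$. Then $h(c)\wedge a_k=b\wedge a_k$ for all $k$, so $h(c)=b$. ∎

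## 3. Proof of Theorem A

**Lemma 3.1.** *Let $X\subseteq Z$ with $X$ ccc, and let $(U_j)$ be a countable disjoint family of open subsets of $X$. There are disjoint open sets $\widetilde U_j\subseteq Z$ such that $\widetilde U_j\cap X$ is a dense subset of $U_j$.*

*Proof.* Inside $U_j$, choose a maximal disjoint family of non-empty traces on $X$ of cozero sets of $Z$. This family is countable. Hence there is a continuous $f_j:Z\to[0,2^{-j}]$ such that $\{f_j>0\}\cap X$ is a dense subset of $U_j$. The sets
$$\widetilde U_j=\Big\{z\in Z:f_j(z)>\sum_{i\ne j}f_i(z)\Big\}$$
are open and disjoint, and $\widetilde U_j\cap X=\{f_j>0\}\cap X$. ∎

**(1)⇒(2).** Let $X\subseteq Z$. By (F1), identify $\mathrm{RO}(X)$ with a countable product $\prod_j\mathbb C_{I_j}$. In particular, $X$ is ccc. Let $U_j$ be the unit of the $j$-th factor. For $t\in I_j$, let $U_{j,t,0}$ and $U_{j,t,1}$ be its $t$-th generator and the complement of that generator in the factor. For a finite partial function $s$ from $I_j$ to $2$, put
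$$U_{j,s}=U_j\cap\bigcap_{t\in\operatorname{dom}s}U_{j,t,s(t)}.$$
These sets are non-empty and form a π-base of $X$.

Apply Lemma 3.1 to the family $(U_j)$, and separately to each pair $U_{j,t,0},U_{j,t,1}$. Define $\widetilde U_{j,s}$ by the corresponding finite intersection. Its trace on $X$ is a dense subset of $U_{j,s}$. Put
$$\mathrm e(U)=\bigcup\{\widetilde U_{j,s}:U_{j,s}\subseteq U\}.$$
Then $\mathrm e$ is monotone, $\mathrm e(\varnothing)=\varnothing$, and $\mathrm e(U)\cap X$ is a dense subset of $U$.

If $\widetilde U_{j,s}$ meets $\widetilde U_{j',s'}$, then $j=j'$ and $s\cup s'$ is a function. The intersection is then $\widetilde U_{j,s\cup s'}$, and also $U_{j,s\cup s'}=U_{j,s}\cap U_{j,s'}$. Hence $\mathrm e(U)\cap\mathrm e(U')=\mathrm e(U\cap U')$.

**(2)⇒(3)** is immediate.

**(3)⇒(1).** Let $\mathrm e$ witness (3), and let $K$ be the closure of $X$ in the cube. For $U$ open in $K$, put
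$$\mathrm e'(U)=\bigcup\{\mathrm e(O\cap X):O\text{ open in }K,\ \overline O\subseteq U\}.$$
As $X$ is dense in $K$, we have $\mathrm e(O\cap X)\cap K\subseteq\overline O$. So $\mathrm e'(U)\cap K$ is a subset of $U$, and it is dense in $U$ by regularity of $K$. The map $\mathrm e'$ preserves $\varnothing$ and binary intersections because $\mathrm e$ does.

A compactum strongly π-regularly embedded in a Tychonoff cube is skeletally Dugundji [KPV, Corollary 3.2]. Since $\mathrm{RO}(K)\cong\mathrm{RO}(X)$, (F1) gives (1). ∎

## 4. The chain lemma

Given a family $(g_t)_{t\in I}$ in $B$ and $S\subseteq I$, write $A(S)$ for the subalgebra generated by $\{g_t:t\in S\}$. For chains of countable algebras, the conclusion of the next lemma is essentially the theorem of [BBS]. We need chains whose members may be as large as their union.

**Lemma 4.1.** *Suppose $B$ splits and $A(I)$ is dense in $B$. Let $\mu$ be regular and uncountable, and let $\chi:I\to\mu$. Then there is $r:I\to\mu$ with $r\ge\chi$ such that, for every $\delta<\mu$, every subset of $A(\{r<\delta\})$ that is predense in $A(\{\chi<\delta\})$ is predense in $B$.*

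*Proof.* For $\delta\le\mu$ put $I_\delta=\{\chi<\delta\}$. Let $D_\delta$ be the completion of $A(I_\delta)$, with $D_\mu=B$.

We recursively construct commuting embeddings $D_\gamma\to D_\delta$, for $\gamma<\delta\le\mu$, that are the identity on $A(I_\gamma)$. At stage $\delta>0$, the direct limit of the earlier $D_\gamma$ contains $\bigcup_{\gamma<\delta}A(I_\gamma)$ as a dense subalgebra. By Sikorski's theorem, the inclusion of this subalgebra in $D_\delta$ extends to the direct limit. The extension is injective by density.

We may therefore regard the $D_\delta$ as an increasing chain of subalgebras of $B$. Each is a complete algebra with dense subalgebra $A(I_\delta)$, although its infinite joins may differ from those of $B$.

Next construct an increasing chain of homomorphisms $h_\delta:\mathbb C_{I_\delta}\to D_\delta$, $\delta<\mu$, with $h_\delta(x_t)=g_t$. At stage $\delta$, take the union of the earlier maps, extend it to the new independent generators, and apply Sikorski's theorem.

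Since $\mu$ has uncountable cofinality, $\mathbb C_I=\bigcup_{\delta<\mu}\mathbb C_{I_\delta}$. So $h=\bigcup_\delta h_\delta$ is defined on $\mathbb C_I$, and it maps onto $B$ by Lemma 2.1. Let $\sigma$ be a section. Choose $r(t)\ge\chi(t)$ with $\sigma(g_t)\in\mathbb C_{I_{r(t)}}$.

Let $Y\subseteq A(\{r<\delta\})$ be predense in $A(I_\delta)$. Then $c=\bigvee\sigma[Y]$ belongs to $\mathbb C_{I_\delta}$. Thus $h(c)$ is an upper bound of $Y$ in $D_\delta$, and so $h(c)=1$. If $b\in B$ is disjoint from every member of $Y$, then $\sigma(b)\wedge c=0$. Applying $h$ gives $b=0$. ∎

## 5. Proof of Theorem B

### 5.1 The space

Let $X_\Gamma$ be the closed set of all $x\in2^{(V\cup E)\times\omega}$ satisfying
$$x(e,k)=\max\{x(e,k+1),\ x(u,k)\,x(v,k)\}\qquad(e=uv\in E,\ k<\omega).$$
It projects onto $2^{V\times\omega}$, so it has weight $|V|$. Let $A$ be its clopen algebra and $B$ the completion of $A$. Put
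$$a_{v,k}=\{x:x(v,k)=1\},\qquad d_{e,k}=\{x:x(e,k)=1\}.$$
By Stone duality, $A$ is presented by these generators and the relations
$$d_{e,k}=d_{e,k+1}\vee(a_{u,k}\wedge a_{v,k})\qquad(e=uv).\tag{5.1}$$
As a forcing, $B$ adds a subset of $\omega$ for each vertex, with adjacent vertices receiving almost disjoint sets. It is a graph version of the forcing used by Koppelberg and Shelah [KS].

For $W\subseteq V$, let $A_W$ be generated by the $a_{v,k}$ with $v\in W$ and the $d_{e,k}$ with $e\subseteq W$. For an edge $e=uv$, let $A^{-e}$ be generated by all the generators except $d_{e,k}$, $k<\omega$, and put
$$Y_e=\{a_{u,k}\wedge a_{v,k}:k<\omega\}.$$

**Lemma 5.1.**

- (a) *$B$ is ccc.*
- (b) *$d_{uv,n}=\bigvee_{k\ge n}(a_{u,k}\wedge a_{v,k})$ in $B$.*
- (c) *$Y_e$ is predense in $A^{-e}$ but not in $B$.*
- (d) *Every $A_W$ is regular in $B$.*

*Proof.* For $x\in X_\Gamma$, finite $F\subseteq V$ and $m<\omega$, let $N(x,F,m)$ consist of the points that agree with $x$ at the coordinates
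$$(v,k)\quad(v\in F,\ k<m),\qquad(e,k)\quad(e\subseteq F,\ k\le m).$$
These sets form a base. The values at $(e,k)$ for $k<m$ are determined by the other displayed values.

Suppose $y\in2^{V\times\omega}$ vanishes outside some $V\times l$ with $l<\omega$. Extend it to $\hat y\in X_\Gamma$ by
$$\hat y(uv,n)=\max_{k\ge n}y(u,k)y(v,k).$$
These points are dense. Indeed, given $N(x,F,m)$, list as $e_0,\dots,e_{l-1}$ the edges $e\subseteq F$ with $x(e,m)=1$. Let $y$ agree with $x$ on $V\times m$. For $j<l$, put $y(v,m+j)=1$ exactly when $v\in e_j$, and let $y$ vanish on all later levels. Then $\hat y\in N(x,F,m)$.

The points $\hat y$ form a countable union of continuous images of Cantor cubes, which gives (a). Each $a_{u,k}\wedge a_{v,k}$ with $k\ge n$ is contained in $d_{uv,n}$, and each $\hat y\in d_{uv,n}$ lies in one of these sets. This gives (b).

For (c), let $x\in a\in A^{-e}$. Choose $F\supseteq e$ and $m$ such that $a$ depends only on the displayed coordinates other than the $(e,k)$. Repeat the construction with $e$ added to the list. The resulting point lies in $a$ and in a member of $Y_e$. On the other hand, $-d_{e,0}$ contains the zero point and is disjoint from every member of $Y_e$.

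For (d), let $N=N(x,F,m)$ and $N'=N(x,F\cap W,m)\in A_W$. Given $y\in N'$, define $z\in X_\Gamma$ as follows.

- On the coordinates of vertices and edges within $W$, let $z$ agree with $y$.
- For $v\notin W$, put $z(v,k)=x(v,k)$ for $k<m$, and $z(v,k)=0$ for $k\ge m$.
- For $e\not\subseteq W$, put $z(e,k)=x(e,m)$ for $k\ge m$, and determine the earlier values from the defining equations.

Then $z\in N$, and $z$ belongs to the same members of $A_W$ as $y$. So $N'$ is a reduction of $N$ to $A_W$. ∎

### 5.2 Proof of part (1)

Suppose $\Gamma$ is oriented with countable out-degrees. Write $V$ as the union of a continuous chain $(W_\alpha)$ of sets closed under out-neighbours, with $W_0=\varnothing$ and countable successive differences. An edge within $W_{\alpha+1}$ but not within $W_\alpha$ starts in $W_{\alpha+1}\setminus W_\alpha$. So there are only countably many such edges. By Lemma 5.1(d) and (F2), $A$ is Cohen.

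Conversely, suppose $A$ is Cohen. The algebras $A_W$ with $W$ countably infinite form a club. So for each $v$ we can choose a countable $W_v\ni v$ with $A_{W_v}$ in the club of (F3).

Suppose an edge $e=uv$ had $u\notin W_v$ and $v\notin W_u$. The algebra generated by $A_{W_u}\cup A_{W_v}$ would contain $Y_e$ and be contained in $A^{-e}$. By Lemma 5.1(c) it would not be regular, contrary to (F3). Hence every edge can be directed from an endpoint $u$ to an endpoint in $W_u$. Now apply (F1). ∎

### 5.3 If $B$ splits, then $\Gamma$ is dominated

Let $\mu$ be regular and uncountable, and let $c:E\to\mu$. Apply Lemma 4.1 to the generators of $A$, with $\chi(v,k)=0$ and $\chi(e,k)=c(e)$. Let $r$ be the resulting function, and put $r'(v)=\sup_k r(v,k)<\mu$.

Suppose $e=uv$ and $\delta=c(e)>\max\{r'(u),r'(v)\}$. Then
$$Y_e\subseteq A(\{r<\delta\})\subseteq A(\{\chi<\delta\})\subseteq A^{-e}.$$
By Lemma 5.1(c), $Y_e$ is predense in $A(\{\chi<\delta\})$ but not in $B$. This contradicts the choice of $r$. So $r'$ is as required. ∎

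### 5.4 If $\Gamma$ is dominated, then $B$ splits

First note that **ccc forcing preserves domination**. For regular uncountable $\mu$, every function $E\to\mu$ in a ccc extension is pointwise bounded by such a function from the ground model.

Let $h:C\to B$ be surjective, with $C$ complete. The idea is an overspill argument. Arbitrary lifts of the generators satisfy the relations for each edge up to a "nonstandard level". Domination lets us truncate the lift at each vertex so that all errors disappear.

Choose $a'_{v,k},d'_{e,k}\in C$ with images $a_{v,k},d_{e,k}$. By taking finite meets, we may assume that $d'_{e,k}$ decreases with $k$. Let $\mathcal N$ be the set of non-decreasing sequences $z=(z_k)_{k<\omega}$ in $\ker h$. For $e=uv$, put
$$z^e_k=\bigvee_{j\le k}\big((a'_{u,j}\wedge a'_{v,j})-d'_{e,j}\big).$$
By (5.1), $z^e\in\mathcal N$. For $z,w\in\mathcal N$, put
$$\Delta(z,w)=h\Big(\bigvee_k(z_k-w_k)\Big)\in B.$$
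This function has three properties.

- (i) $\Delta(z,z)=0$, and $\Delta(z,y)\le\Delta(z,w)\vee\Delta(w,y)$.
- (ii) $\Delta(z,w)\wedge\Delta(w,z)=0$.
- (iii) For any $z^0,z^1,\ldots\in\mathcal N$ there is $w\in\mathcal N$ with $\Delta(z^n,w)=0$ for all $n$.

Property (i) is immediate. For (ii), monotonicity gives $(z_k-w_k)\wedge(w_l-z_l)=0$ for all $k,l$, so the two joins are already disjoint in $C$. For (iii), take $w_k=\bigvee_{n\le k}z^n_k$. Then $\bigvee_k(z^n_k-w_k)$ is a finite join of elements of $\ker h$.

**Claim.** *There are $w^v\in\mathcal N$, for $v\in V$, such that*
$$\Delta(z^e,w^u)\wedge\Delta(z^e,w^v)=0\qquad(e=uv\in E).\tag{5.2}$$

*Proof.* Force with $B$, and let $G$ be the generic ultrafilter. On the ground-model set $\mathcal N$, define $z\preceq w$ to mean $\Delta(z,w)\notin G$. By (i) and (ii), this is a total preorder.

Since $B$ is ccc, every countable subset of $\mathcal N$ in the extension is covered by a countable subset from the ground model. It is therefore bounded, by (iii). Thus $(\mathcal N,\preceq)$ either has a greatest element, or has an increasing cofinal sequence $(y^i)_{i<\mu}$ with $\mu$ regular and uncountable.

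In either case the extension contains a function $f:V\to\mathcal N$ such that, for every edge $e=uv$,
$$z^e\preceq f(u)\quad\text{or}\quad z^e\preceq f(v).$$
In the first case, let $f$ be constantly a greatest element. In the second, choose $c(e)$ with $z^e\preceq y^{c(e)}$. As $\Gamma$ is still dominated, there is a corresponding $r:V\to\mu$, and we put $f(v)=y^{r(v)}$.

In the ground model, fix a name $\dot f$ forced to be such a function. By ccc, each $\dot f(v)$ has only countably many possible values. By (iii), choose $w^v$ with $\Delta(y,w^v)=0$ for all those values $y$. It is then forced that $z^e\preceq w^u$ or $z^e\preceq w^v$. This is (5.2). ∎

Now define, in $C$,
$$\hat a_{v,k}=a'_{v,k}-w^v_k,\qquad\hat d_{uv,n}=\bigvee_{k\ge n}(\hat a_{u,k}\wedge\hat a_{v,k}).$$
These elements satisfy (5.1), so they define a homomorphism $\sigma:A\to C$. Clearly $h(\hat a_{v,k})=a_{v,k}$. Lemma 5.1(b) then gives $h(\hat d_{e,n})\ge d_{e,n}$.

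For the reverse inequality, let $e=uv$. Since $d'_{e,k}\le d'_{e,n}$ for $k\ge n$,
$$\hat d_{e,n}-d'_{e,n}\ \le\ \bigvee_{k\ge n}\big(z^e_k-(w^u_k\vee w^v_k)\big)\ \le\ \Big(\bigvee_k(z^e_k-w^u_k)\Big)\wedge\Big(\bigvee_k(z^e_k-w^v_k)\Big).$$
By (5.2), the right side lies in $\ker h$. Hence $h(\hat d_{e,n})=d_{e,n}$.

So $h\sigma$ is the identity on $A$. Extend $\sigma$ to $B$ by Sikorski's theorem. An endomorphism of $B$ that fixes a dense subalgebra pointwise is the identity, so the extension is a section of $h$. This proves part (2). ∎

### 5.5 The graph $K_{\omega_1,\omega_2}$

Denote the left vertices by $u_\xi$ ($\xi<\omega_1$) and the right vertices by $v_\beta$ ($\beta<\omega_2$).

If all $u_\xi$ have countable out-degree, then some $v_\beta$ receives no edge, and so has out-degree $\aleph_1$. Thus the graph is not countably orientable.

For regular $\mu>\omega_1$, every $c:E\to\mu$ is dominated by setting $r(v_\beta)=\sup_\xi c(u_\xi v_\beta)$. Suppose $\mu=\omega_1$ and $\mathfrak b(\omega_1)>\aleph_2$. Choose $\xi\mapsto r(u_\xi)$ to bound each function $\xi\mapsto c(u_\xi v_\beta)$ modulo a countable set. Let $r(v_\beta)$ bound the countably many exceptional values. So the graph is dominated.

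Conversely, suppose the graph is dominated, and let $f_\beta\in\omega_1^{\omega_1}$ for $\beta<\omega_2$. Take $r$ for the colouring $c(u_\xi v_\beta)=\max\{\xi,f_\beta(\xi)\}$. Then $f_\beta(\xi)\le r(u_\xi)$ whenever $\xi>r(v_\beta)$. Hence $\mathfrak b(\omega_1)>\aleph_2$. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

We already know that skeletally Dugundji spaces satisfy (R). For the converse, let $B$ split, and let $A$ be a dense subalgebra of size at most $\aleph_n$. In this section "regular" means regular in $B$, unless another algebra is named.

A *$\lambda$-filtration* is a continuous chain $(A_\alpha)_{\alpha\le\rho}$ of regular subalgebras from $\{0,1\}$ to $A$, in which each $A_{\alpha+1}$ is generated over $A_\alpha$ by at most $\lambda$ elements. The two-term chain is an $\aleph_n$-filtration. By (F1) and (F2), it suffices to find an $\aleph_0$-filtration. So the theorem follows by applying the next proposition $n$ times.

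**Proposition 6.1.** *Assume the diamond hypothesis of Theorem C. Let $\lambda$ be infinite, with $\mu=\lambda^+\le\aleph_n$. If there is a $\mu$-filtration, then there is a $\lambda$-filtration.*

The closed sets below are modelled on Hill's lemma for filtered modules. The last step follows the pattern of Shelah's solution of the Whitehead problem in $L$ [Sh].

### 6.1 Closed sets and obstructions

Fix a $\mu$-filtration $(A_\alpha)_{\alpha\le\rho}$ without repetitions, so that $|\rho|\le\aleph_n$. Let $g_{(\alpha,i)}$, $i<\mu$, generate $A_{\alpha+1}$ over $A_\alpha$; repetitions among the generators are allowed.

Order $I=\rho\times\mu$ lexicographically, and let $I_{<t}$ be the set of predecessors of $t$. Call the sets $\{\alpha\}\times\mu$ *blocks*. Write $S|\alpha=S\cap(\alpha\times\mu)$, so that $A(I|\alpha)=A_\alpha$. For $t=(\alpha,i)$ put $G_t=A(\{\alpha\}\times(i+1))$. This algebra has size at most $\lambda$.

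For $g\in B$, the elements of $A_\alpha$ that are disjoint from $g$ or are reductions of $g$ to $A_\alpha$ are dense in $A_\alpha$. Fix a maximal antichain $Q_{\alpha,g}$ of such elements. It is countable by Lemma 2.1, and predense in $B$ by regularity of $A_\alpha$.

For $t=(\alpha,i)$, choose $P_t\subseteq I|\alpha$ of size at most $\lambda$ with $Q_{\alpha,g}\subseteq A(P_t)$ for all $g\in G_t$. Put
$$\operatorname{dep}(t)=P_t\cup(\{\alpha\}\times i)\subseteq I_{<t}.$$
Call $S\subseteq I$ *closed* if $\operatorname{dep}(t)\subseteq S$ for all $t\in S$. A closed set meets each block in an initial segment.

**Lemma 6.2.** *Let $S$ be closed and $\alpha\le\rho$. Every non-zero $a\in A(S)$ has a reduction to $A_\alpha$ that belongs to $A(S|\alpha)$. In particular, $A(S|\alpha)$ is regular in $A(S)$.*

*Proof.* Induct on the least $\beta$ with $a\in A(S|\beta)$. If $\beta\le\alpha$, take $a$ itself.

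Otherwise $\beta=\gamma+1$ with $\gamma\ge\alpha$. There are $t\in S$ in block $\gamma$, $g\in G_t$ and $b\in A(S|\gamma)$ with $0\ne b\wedge g\le a$. Choose $q\in Q_{\gamma,g}$ meeting $b\wedge g$. Then $q\in A(S|\gamma)$, and $q$ is a reduction of $g$ to $A_\gamma$. So $b\wedge q\in A(S|\gamma)$ is a reduction of $a$ to $A_\gamma$.

By induction, $b\wedge q$ has a reduction to $A_\alpha$ lying in $A(S|\alpha)$. This is also a reduction of $a$ to $A_\alpha$. ∎

An *obstruction at $t\in I$* is a countable set $W\subseteq I_{<t}$ such that some subset of $A(W)$ is predense in $A(I_{<t})$ but not in $B$.

**Lemma 6.3.** *Suppose $S$ is closed and $A(S)$ is not regular. Then there are $\alpha<\rho$ and $0<i<\mu$ such that $S$ meets block $\alpha$ exactly in $\{\alpha\}\times i$, and $S$ contains an obstruction at $(\alpha,i)$.*

*Proof.* Let $\beta$ be least such that $A(S|\beta)$ is not regular. Clearly $\beta>0$.

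Suppose $\beta$ is a limit ordinal. Let $0\ne b\in A_\beta$, say $b\in A_\gamma$ with $\gamma<\beta$. Let $b'$ be a reduction of $b$ to $A(S|\gamma)$. Given a non-zero $a\le b'$ in $A(S|\beta)$, Lemma 6.2 provides a reduction $a'\in A(S|\gamma)$ of $a$ to $A_\gamma$. Then $a'\le b'$, so $a'\wedge b$ is a non-zero element of $A_\gamma$ below $a'$. It therefore meets $a$. Thus $b'$ is a reduction of $b$ to $A(S|\beta)$. So $A(S|\beta)$ is regular in $A_\beta$, and hence in $B$, a contradiction.

Therefore $\beta=\alpha+1$, and $S$ meets block $\alpha$ in $\{\alpha\}\times i$ for some $0<i\le\mu$. Put
$$H=A\big((I|\alpha)\cup(\{\alpha\}\times i)\big).$$
We show that $A(S|\beta)$ is regular in $H$.

Every non-zero element of $H$ lies above some non-zero $b\wedge g$, where $b\in A_\alpha$ and $g\in G_{(\alpha,j)}$ for some $j<i$. Shrinking $b$, we may assume $b\le q$ for some $q\in Q_{\alpha,g}$. This $q$ is a reduction of $g$ to $A_\alpha$, and it belongs to $A(S|\alpha)$. Let $b'$ be a reduction of $b$ to the regular algebra $A(S|\alpha)$. Then $b'\le q$, so $0\ne b'\wedge g\in A(S|\beta)$.

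Let $0\ne a\le b'\wedge g$ in $A(S|\beta)$. Take a reduction $a'\in A(S|\alpha)$ of $a$ to $A_\alpha$. As before, $a'\le b'$, so $a'\wedge b$ is non-zero and meets $a$. Since $a\le g$, the element $a$ meets $b\wedge g$. Hence $b'\wedge g$ is a reduction of $b\wedge g$ to $A(S|\beta)$, as required.

If $i=\mu$, then $H=A_{\alpha+1}$ is regular, and so is $A(S|\beta)$, a contradiction. Thus $i<\mu$ and $H=A(I_{<(\alpha,i)})$. Take a maximal antichain $Y$ of $A(S|\beta)$ that is not predense in $B$. It is countable and predense in $H$. Any countable $W\subseteq S|\beta$ with $Y\subseteq A(W)$ is an obstruction at $(\alpha,i)$. ∎

Call a closed union of blocks *full*. By Lemma 6.3, full sets generate regular subalgebras. Unions of full sets are full, and the least full set containing a given block has size $\mu$.

**Lemma 6.4.** *For every $c:I\to\mu$ there is $r:I\to\mu$ such that, for every $t\in I$ and every obstruction $W$ at $t$,*
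$$r(v)\ge c(t)\quad\text{for some }v\in W.\tag{$*$}$$

*Proof.* Define recursively
$$\chi(t)=\sup\big(\{c(t)\}\cup\{\chi(v):v\in\operatorname{dep}(t)\}\big)<\mu.$$
Every set $\{\chi<\delta\}$ is closed. Take $r\ge\chi$ from Lemma 4.1.

Suppose $(*)$ fails for an obstruction $W$ at $t=(\alpha,i)$, and let $Y\subseteq A(W)$ witness that $W$ is an obstruction. Put $\delta=\chi(t)$ and $S=\{\chi<\delta\}$. Then $W\subseteq\{r<\delta\}\subseteq S$. Since $S$ is closed and $t\notin S$,
$$W\subseteq S|(\alpha+1)\subseteq I_{<t}.$$
So $Y$ is predense in $A(S|(\alpha+1))$, and by Lemma 6.2 in $A(S)$. By the choice of $r$, it is predense in $B$, a contradiction. ∎

### 6.2 Refining the filtration

Call a pair $U\subseteq U'$ of full sets *tame* if there is $r_0:U\to\mu$ with the following property:

> For every $c:U'\setminus U\to\mu$, some $r:U'\to\mu$ extending $r_0$ satisfies $(*)$ for all $t\in U'\setminus U$ and all obstructions $W\subseteq U'$ at $t$.

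If $(U,U')$ is tame and $U''$ is a full set between $U$ and $U'$, then $(U,U'')$ is tame, by restriction. By Lemma 6.4, $(\varnothing,I)$ is tame. So the next lemma proves Proposition 6.1.

**Lemma 6.5.** *If $(U,U')$ is tame, there is a continuous chain of sets from $U$ to $U'$, with successive differences of size at most $\lambda$, all of whose members generate regular subalgebras.*

*Proof.* Let $r_0$ witness tameness. We may assume $U\ne U'$, and we induct on $\kappa=|U'\setminus U|\ge\mu$.

**Case 1: $\kappa=\mu$.** Write $U'\setminus U=K\times\mu$. Let $(K_\delta)_{\delta<\mu}$ be a continuous increasing chain of sets of size at most $\lambda$ with union $K$. Put
$$J_\delta=K_\delta\times\delta,\qquad S_\delta=U\cup J_\delta.$$
The set $S_\delta$ is closed for club many $\delta$. Let $T$ be the set of those $\delta$ for which $S_\delta$ is closed but $A(S_\delta)$ is not regular.

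For $\delta\in T$, Lemma 6.3 gives $t_\delta=(\alpha_\delta,\delta)$ with $\alpha_\delta\in K_\delta$, and an obstruction $W_\delta\subseteq S_\delta$ at $t_\delta$. The $t_\delta$ are distinct. So we can choose $c:U'\setminus U\to\mu$ with
$$c(t_\delta)>\delta\quad\text{and}\quad c(t_\delta)>\sup r_0[W_\delta\cap U]\qquad(\delta\in T).$$
Take $r\supseteq r_0$ as provided by tameness. For club many $\delta$ we have $r[J_\delta]\subseteq\delta$. No such $\delta$ lies in $T$, since otherwise $r(v)<c(t_\delta)$ for all $v\in W_\delta$.

Thus $A(S_\delta)$ is regular for all $\delta$ in some club. These sets $S_\delta$, together with $U$ and $U'$, form the required chain.

**Case 2: $\kappa>\mu$.** Then $\kappa=\omega_m$ with $2\le m\le n$. Choose a continuous increasing chain $(U_\xi)_{\xi<\kappa}$ of full sets with union $U'$, such that $U_0=U$ and $|U_\xi\setminus U|<\kappa$. Put
$$T=\{\xi<\kappa:(U_\xi,U_\eta)\text{ is not tame for some }\eta\text{ with }\xi<\eta<\kappa\}.$$
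Note that $0\notin T$. We claim that $T$ is non-stationary.

Suppose otherwise, and choose a witness $\eta(\xi)$ for each $\xi\in T$. Intersecting with a club, we obtain a stationary $T'\subseteq T$ such that $\eta(\xi)\le\xi'$ whenever $\xi<\xi'$ are in $T'$.

By $\diamondsuit(T')$, there are functions $f_\xi:U_\xi\setminus U\to\mu$, for $\xi\in T'$, such that every function $U'\setminus U\to\mu$ extends some $f_\xi$. For $\xi\in T'$, the function $r_0\cup f_\xi$ does not witness tameness of $(U_\xi,U_{\eta(\xi)})$. Choose
$$c_\xi:U_{\eta(\xi)}\setminus U_\xi\to\mu$$
for which $r_0\cup f_\xi$ has no extension of the required kind.

The $c_\xi$ have disjoint domains, so they have a common extension $c:U'\setminus U\to\mu$. Take $r\supseteq r_0$ for this $c$, using tameness of $(U,U')$. Choose $\xi\in T'$ with $f_\xi\subseteq r$. Then the restriction of $r$ to $U_{\eta(\xi)}$ is an extension of the kind excluded by the choice of $c_\xi$. This contradiction proves the claim.

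Take a club that contains $0$ and is disjoint from $T$. For consecutive members $\xi<\eta$ of it, the pair $(U_\xi,U_\eta)$ is tame and $|U_\eta\setminus U_\xi|<\kappa$. Apply the induction hypothesis to each such pair, concatenate the chains, and add $U'$ at the top. ∎

This proves Proposition 6.1 and Theorem C.

## 7. Proof of Corollary D

**Part (1).** In $L$, GCH holds, and $\diamondsuit(T)$ holds for every stationary subset of every regular uncountable cardinal [J]. So both statements hold there, by Theorem C.

For the other direction, put $S=\{\delta<\omega_2:\operatorname{cf}\delta=\omega_1\}$. Shelah proved that GCH is consistent with the following statement ([SK]; see also [Ri, Theorem 2.10]).

> There are increasing cofinal maps $\eta_\delta:\omega_1\to\delta$, for $\delta\in S$, with this property: for any functions $f_\delta:\omega_1\to2$ there is $g:\omega_2\to2$ such that, for each $\delta\in S$, we have $g(\eta_\delta(i))=f_\delta(i)$ for all but countably many $i$.

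Work in such a model. For $\delta\in S$ and $i<\omega_1$, put
$$s_{\delta,i}=\langle\eta_\delta(\omega\cdot i+k):k<\omega\rangle.$$
Let $\Gamma$ have as vertices the ordinals in $S$ and the sequences $s_{\delta,i}$, with equal sequences counted as one vertex. Join $\delta$ to each $s_{\delta,i}$. This graph has $\aleph_2$ vertices.

*The graph is not countably orientable.* Suppose each sequence has countably many out-neighbours. By CH, each $\gamma<\omega_2$ contains the ranges of at most $\aleph_1$ sequences. So for club many $\delta$, every sequence bounded below $\delta$ has all its out-neighbours below $\delta$. Any $\delta\in S$ in this club has out-degree $\aleph_1$.

*The graph is dominated.* For regular $\mu>\omega_1$, let $r(\delta)$ bound the colours of all edges at $\delta$. For $c:E\to\omega_1$, fix an injection $\varphi:\omega_1\to2^\omega$ and put
$$f_\delta(\omega\cdot i+k)=\varphi\big(c(\{\delta,s_{\delta,i}\})\big)(k).$$
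Take $g$ as in the quoted statement. Let $r(s)=\varphi^{-1}(g\circ s)$ when this is defined, and $r(s)=0$ otherwise. For each $\delta$, we have $r(s_{\delta,i})=c(\{\delta,s_{\delta,i}\})$ for all but countably many $i$. Let $r(\delta)$ bound the exceptional colours.

By Theorem B, $X_\Gamma$ is a zero-dimensional compactum of weight $\aleph_2$ that satisfies (R) and is not skeletally Dugundji.

**Part (2).** An *absolute retract of $\beta\mathbb N$* is a space that embeds in $\beta\mathbb N$ and all of whose copies there are retracts. Such a space is the Stone space of a complete algebra of size at most $\mathfrak c$.

Let $B$ be any complete algebra with $|B|\le\mathfrak c$, and let $h:C\to B$ be a surjection from a complete algebra. An independent family of size $\mathfrak c$ and Sikorski's theorem give a homomorphism $q:\mathcal P(\omega)\to C$ with $hq$ surjective. Taking $C=B$ shows that the Stone space of $B$ embeds in $\beta\mathbb N$. In general, if $\sigma$ is a section of $hq$, then $q\sigma$ is a section of $h$.

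So the absolute retracts of $\beta\mathbb N$ are exactly the Stone spaces of the splitting algebras of size at most $\mathfrak c$. Under CH these are absolutes of dyadic compacta, by [BBS] or by Theorem C with $n=1$.

Finally, over the GCH model containing the graph $\Gamma$ of part (1), force $\mathrm{MA}+\mathfrak c=\aleph_2$ by the usual ccc iteration. The graph remains dominated, as noted in §5.4. It does not become countably orientable. Otherwise ccc would give a ground-model assignment of countable sets covering the out-neighbourhoods, and hence a suitable orientation in the ground model.

In the extension, $B=\mathrm{RO}(X_\Gamma)$ therefore splits and is not Cohen. Since $B$ is ccc, $|B|\le\aleph_2^{\aleph_0}=\mathfrak c$. Thus $p(X_\Gamma)$ is an absolute retract of $\beta\mathbb N$, and by (F1) it is not the absolute of a dyadic compactum. ∎
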